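# Collusive Outcomes as the Rule: Perpetual Price Cycles from Independent Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three or more symmetric firms that set prices myopically using constant-gain least squares with a bounded slope estimate. They experiment independently, never communicate, and start at the Nash equilibrium. We find a sharp threshold in the relation between the gain and the size of the experiments. On one side of it, prices stay at Nash. On the other, prices converge to a deterministic sawtooth that lies strictly above Nash at almost every date. We give the cycle and the long-run distribution of prices in closed form. The result covers firms that observe their rivals' prices and firms that observe only their own noisy sales. For the latter, the usual balance between experimentation and estimation error falls on the collusive side of the threshold.

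## 1. Introduction

Antitrust law is built around agreements. Algorithms that raise prices without an agreement fall outside its reach, and the importance of that gap depends on how often they do so. Cho and Williams (2024) exhibit two myopic least-squares learners that repeatedly escape from the Nash price to the cartel price. Their analysis treats these episodes as large deviations, whose frequency vanishes with the gain. Competition is then the normal state of the market.

We show that this conclusion can be reversed. We keep their reaction-function learning rule, project its slope onto an interval, and consider $N\ge3$ firms. The gain $\lambda$ and the experiment size $\sigma$ go to zero together. When rivals' prices are observed, the threshold is $\lambda\asymp\sigma^4$. Below it the market stays competitive. In a polynomial range above it:

- the share of time spent at the Nash price tends to zero;
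- prices converge to a periodic path, with a simultaneous jump followed by a slow decline;
- the average markup over Nash converges to an explicit positive number.

The limit does not shrink as firms are added.

Supra-competitive outcomes of misspecified least squares go back to Kirman (1975) and Cooper, Homem-de-Mello and Kleywegt (2015). Hansen, Misra and Pai (2021) identified endogenous correlation of prices as a channel. Recent theory obtains lasting markups from particular sources. Light and Wang (2026) use correlated experiments. Baek, Farias and Wu (2026) use initial price histories in certain cones, after which experimentation stops. Wu and Zeevi (2026) find a continuum of pseudo-equilibria when exploration is insufficient, and convergence to Nash when it is persistent. Our firms start exactly at Nash and experiment independently forever, but they discount old data.

Several ideas are borrowed. The self-reinforcing rise is the mechanism of Cho and Williams (2024), in the tradition of Cho, Williams and Sargent (2002). The persistence of common-sign price movements is central to Baek, Farias and Wu (2026). Kolyuzhnov, Bogomolova and Slobodyan (2006) questioned whether large deviations describe escape times at plausible gains. That vanishing noise can create a deterministic cycle in a slow–fast system is known from Freidlin (2001) and Muratov, Vanden-Eijnden and E (2005). Our cycle resembles those of Maskin and Tirole (1988), but involves no foresight.

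Sections 2 and 3 present the model and the theorem. Section 4 explains the mechanism. Section 5 reduces the theorem to three lemmas, which the appendix proves. Section 6 concludes and states the limits of the result.

## 2. Baseline Model and Specification

### 2.1 Basic Setup

Let $N\ge3$, $n=N-1$ and $\nu=(N-2)/(N-1)$. For $y\in\mathbb R^N$, write $\bar y_i=\frac1n\sum_{j\ne i}y_j$. Write $\langle y\rangle$ for the mean of $y$ and $|y|$ for its maximum norm.

The leading example has zero costs and demand
$$q_i=A-Bp_i+Cz_i,\qquad z_i=\bar p_i+\varsigma e_i,\qquad A>0,\quad B>C>0 .$$
Firm $i$ observes $z_i$, and $\varsigma\ge0$ is fixed. If $\varsigma=0$, firms observe their rivals' average price. If $\varsigma>0$, regressing $z_i$ on $p_i$ is equivalent to regressing one's own noisy sales on one's own price.

### 2.2 Model Specification

Firm $i$ forecasts $z_i=\hat m_i+a_i(p_i-m_i)$, where $m_i$ and $\hat m_i$ are its running means of $p_i$ and $z_i$. The slope $a_i$ lies in $[0,a_{\max}]$. The firm's myopically optimal price is $m_i+w_i$, where $w_i=g(m_i,\hat m_i,a_i)$. In the example,
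$$g(x,y,a)=\frac{A+Cy-Cax}{2(B-Ca)}-x .$$
We use only the following properties, so demand need not be linear.

**Assumption 2.1.** The function $g$ is $C^2$. There is a continuous function $P$ on $[0,a_{\max}]$ with $g(P(a),P(a),a)=0$. At every point $(x,x,a)$ with $x$ in the range of $P$ and $a\in[0,a_{\max}]$,
$$g_2>0,\qquad g_3>0,\qquad -1<g_1+g_2<0 .$$

Thus $P(a)$ is the price supported by the common belief $a$. It is increasing, and $p^N=P(0)$ is the Nash price. The example satisfies the assumption for every $a_{\max}<1$, with $P(a)=A/(2B-C-Ca)$. There $P(1)$ is the cartel price.

## 3. Dynamics of the Algorithm

### 3.1 Layout

Each period firm $i$ charges $p_i=m_i+w_i+\sigma\xi_i$. The shocks $\xi_{i,t}$ and $e_{i,t}$ are mutually independent. Each of the two families has a fixed bounded distribution with mean zero and variance one.

With $y_i=p_i-m_i$ and $\hat y_i=z_i-\hat m_i$, the firm updates
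$$m_i^+=m_i+\lambda y_i,\qquad \hat m_i^+=\hat m_i+\lambda\hat y_i,\qquad V_i^+=(1-\lambda)(V_i+\lambda y_i^2),$$
$$a_i^+=\Pi_{[0,a_{\max}]}\Big(a_i+\frac{\lambda y_i(\hat y_i-a_iy_i)}{V_i+\lambda y_i^2}\Big).\tag{1}$$
This is exponentially weighted least squares with a projection facility (Marcet and Sargent 1989). The market starts at Nash, with $m_i=\hat m_i=p^N$, $a_i=0$ and $V_i=\sigma^2$.

### 3.2 Implications for Collusion

Each firm stores four numbers and maximizes current profit. There are no common shocks, threats or messages. When $\varsigma>0$, a firm need not know that it has rivals: it fits a monopoly demand curve whose absolute slope is confined to $[B-Ca_{\max},B]$.

### 3.3 Long-Run Outcomes

Put
$$u(a)=\sqrt{\frac a{1-a}},\qquad T=\int_0^{a_{\max}}\frac{P'(a)}{u(a)}\,da .$$
Let $a(r)$ decrease from $a_{\max}$ to $0$ on $[0,T)$ according to $P'(a)\dot a=-u(a)$. Let $p^*$ be the $T$-periodic extension of $P(a(r))$.

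**Theorem 3.1.** *Let Assumption 2.1 hold, with $N\ge3$ and*
$$0<a_{\max}<\frac{N-2}{2(N-1)} .$$
*Let $\lambda=\sigma^\beta$. Set $(\beta_0,\beta_1)=(2,4)$ if $\varsigma=0$, and $(\beta_0,\beta_1)=(3,6)$ if $\varsigma>0$. The following limits hold in probability as $\sigma\to0$.*

*(i) If $\beta>\beta_1$, then $\max_{t\le\sigma^{-k}}|p_t-p^N\mathbf 1|\to0$ for every $k$.*

*(ii) If $\beta_0<\beta<\beta_1$, then $p_{i,\lfloor r/(\lambda\sigma)\rfloor}\to p^*(r)$ for every firm, uniformly on compact subsets of $(0,\infty)\setminus T\mathbb Z$.*

*(iii) For $\beta$ as in (ii), there is $\theta>0$ with the following property. If $\lambda\sigma t_\sigma\to\infty$ and $\lambda\sigma t_\sigma\le\sigma^{-\theta}$, then for every continuous $f$,*
$$\frac1{t_\sigma}\sum_{t\le t_\sigma}f(p_t)\ \to\ \frac1T\int_0^{a_{\max}}f\big(P(a)\mathbf 1\big)\,P'(a)\sqrt{\frac{1-a}{a}}\;da .$$

The limiting distribution has no atom at the Nash price. For a given cap, it does not depend on $N$, $\beta$ or $\varsigma$.

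## 4. Illustrations and Motivation

Take $A=B=1$ and $C=0.7$, with $a_{\max}$ near its upper bound. The limiting average price exceeds Nash by about 5% with three firms, and by about 12% with many firms.

With noisy sales, experimentation costs order $\sigma^2$ per period and estimation error costs order $\lambda/\sigma^2$. Balancing the two gives $\beta=4$, the constant-gain analogue of square-root exploration (Keskin and Zeevi 2014). This lies inside the collusive range $(3,6)$.

To see the mechanism, measure *memory time* by $\tau=\lambda t$. Then $w_i$ is the speed at which firm $i$'s mean price moves. If all prices move at speed $w$, each firm estimates the slope $w^2/(w^2+\sigma^2)$. A common decline at speed $\sigma u(a)$ therefore generates exactly the belief $a$ that supports the price $P(a)$. The decline is slow because it produces the evidence that keeps prices high. It is stable against one firm's cutting faster when $2a<\nu$, which is possible only with three or more firms.

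As prices approach Nash, the decline weakens until sampling error reverses it. Prices then rise together and all slopes jump to the cap. If sampling error is large enough, this happens before the decline has ended, so the market never rests at Nash.

## 5. Analysis

### 5.1 Scales

Let $\ell=\log(1/\sigma)$. Let $\omega=\sigma$ if $\varsigma=0$, and $\omega=\varsigma$ otherwise. The sampling variance of the slope is of order
$$\chi=\lambda\omega^2/\sigma^2\asymp\sigma^\gamma,$$
where $\gamma=\beta$ if $\varsigma=0$ and $\gamma=\beta-2$ otherwise. In part (i) of the theorem, $\gamma>4$. In parts (ii) and (iii), which we now consider, $1<\gamma<4$ and $\beta>2$.

Let $X_i=\xi_i\bar\xi_i$ if $\varsigma=0$, and $X_i=\xi_ie_i$ otherwise. The covariance matrix $\Sigma$ of $X$ is exchangeable, and it is nonsingular because $N\ge3$. With $\kappa=g_3(p^N,p^N,0)$, define
$$I=\frac8{3\operatorname{Var}\langle X\rangle},\qquad \varepsilon=\frac{3I}{2(4-\gamma)\ell},\qquad a_*=\Big(\frac{\kappa\chi}{\sigma\varepsilon}\Big)^{2/3},\qquad W_*=\sigma\sqrt{a_*},\qquad\Theta=\frac{a_*}{\sigma^2}.$$
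Both $a_*$ and $1/\Theta$ are polynomially small in $\sigma$. Moreover,
$$\Theta=e^{(1+o(1))I/\varepsilon},\qquad W_*^3\asymp\chi\sigma^2\ell.$$

We also use the following quantities.

- $S_i$ is the noise-free version of $V_i$, given by $S_i^+=(1-\lambda)S_i+\lambda(w_i^2+\sigma^2)$ and $S_i(0)=\sigma^2$. Thus $S_i\ge\sigma^2$.
- $\varphi_i=\varphi(m_i,\bar m_i)$, where $\varphi$ solves $g(x,y,\varphi(x,y))=0$ near the diagonal. We extend $g$ slightly in its last argument if needed.
- $\rho=P^{-1}(\langle m\rangle)$ is the belief that supports the mean price.
- $U_i=g(m_i,\hat m_i,a_{\max})$ is the ceiling on $w_i$, and $u_1=u(a_{\max})$.
- $r=\sigma\tau$ is *slow time*.

Fix a small tolerance $\delta$, then a large $K$, then a much larger $L$.

The market is *launched* if $|m-p^N\mathbf 1|=O(Ka_*)$, $\varphi_i\ge-o(W_*)$, $S_i=\sigma^2(1+o(1))$, and
$$LW_*\le\min_iw_i,\qquad \max_iw_i\le2\min_iw_i=o(\sigma).$$
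It is *at the top* if, for all $i$ and $j$,
$$m_i=P(a_{\max})+O(\sigma),\quad w_i=-\sigma(u_1+o(1)),\quad U_i\asymp\sigma,\quad S_i=o(\sigma),\quad S_i/S_j=1+o(1).$$

### 5.2 The Cycle

Appendix A defines an event $\mathcal G$ of probability at least $1-\sigma$ on which the noise obeys standard bounds.

**Lemma 5.1 (Rise).** *On $\mathcal G$, a launched market reaches the top within memory time $O(\ell)$. Prices stay bounded meanwhile.*

**Lemma 5.2 (Descent).** *On $\mathcal G$, from the top until $\rho=Ka_*$, every price equals $P(\rho)+O(\delta)$. In integrated form, $d\rho/dr=-(1+O(\delta))u(\rho)/P'(\rho)$.*

**Lemma 5.3 (Escape).** *There is $\theta\in(0,1/2)$, independent of $\delta$, with the following property. Start from the initial Nash state or from the end of a descent. On $\mathcal G$, outside an event of conditional probability $\sigma^{2\theta}$, the market is launched within slow time $o(1)$. Prices stay within $o(1)$ of $p^N$ meanwhile.*

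*Proof of Theorem 3.1 (ii) and (iii).* Apply the three lemmas in turn. With probability $1-O(\sigma^\theta)$, they apply to each of the first $O(\sigma^{-\theta})$ cycles. The rise and the escape take slow time $o(1)$. Since $P'/u$ is integrable at zero, each descent takes slow time $(1+O(\delta))T+o(1)$. During it, prices follow one tooth of $p^*$ up to $O(\delta)+o(1)$. As $\delta$ is arbitrary, both statements follow. ∎

Part (i) is proved in Appendix A.

## 6. Conclusion

Independent myopic learners that start at Nash can keep prices above Nash at almost all dates. Whether they do depends on two ordinary tuning parameters, the length of memory and the size of the experiments. Neither would look suspicious in an audit of a single firm's algorithm.

The theorem has limits. It concerns symmetric markets and horizons of polynomially many cycles, not the invariant distribution. The specification is fixed rather than chosen by the firms. The cap on the slope keeps the peak below the cartel price. For duopolies, and for caps above $\nu/2$, the symmetric decline is unstable over part or all of its range, and those cases are not covered.

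## Appendix A. Preliminaries

From here on, $c$ and $C$ denote positive constants, and time integrals denote sums over periods. We stop the process if $(m,\hat m)$ leaves a fixed large ball. The proofs show that this does not happen on the events considered.

### A.1 The Good Event

**Lemma A.1.** *Fix $k$ and let $\beta>2$. With probability at least $1-\sigma$, the following hold over the first $\sigma^{-k}$ periods. First,*
$$|\hat m_i-\bar m_i|\le C\omega\sqrt{\lambda\ell},\qquad V_i=(1+O(\ell\sqrt\lambda))S_i .\tag{2}$$
*Second, on any interval of memory length $\Delta$, $m$ changes by $\int w\,d\tau+O(\sigma\sqrt{\lambda\ell\Delta})$. Third, if $|w|\le W$ and $S_i\ge S\ge\sigma^2$ on such an interval, then $a_i$ changes by*
$$\int\frac{w_i\bar w_i-a_i(w_i^2+\sigma^2)}{S_i}\,d\tau+M_i+E_i+\text{projection terms},\tag{3}$$
*where*
$$|M_i|\le\frac{C\omega(W+\sigma)\sqrt{\lambda\ell\Delta}}S,$$
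$$|E_i|\le\frac{C\Delta}S\Big[W\omega\sqrt{\lambda\ell}+\ell\sqrt\lambda\,(W^2+\sigma^2\sup a_i)+\frac{\lambda(W+\sigma)^3(W+\omega)}S\Big].$$

*Proof.* The difference $\hat m_i-\bar m_i$ is a discounted average of $\varsigma e_i$, and the noise in $m$ is $\lambda\sigma\sum\xi$. Azuma's inequality bounds both.

Up to $O(\lambda S_i)$, the difference $V_i-S_i$ is a discounted average of $2\sigma w_i\xi_i+\sigma^2(\xi_i^2-1)$. Azuma's inequality bounds the second part. For predictable weights $J_t$, the exponential supermartingale gives
$$\Big|\sum J_t\xi_t\Big|\le x\sum J_t^2+C\ell/x$$
outside an event of arbitrarily small polynomial probability. The first part has $\sum J_t^2\le4\lambda\sigma^2S_i$, and the choice $x=1/(\sigma^2\sqrt\lambda)$ gives (2).

In (1), the conditional mean of $y_i(\hat y_i-a_iy_i)$ is
$$w_i(\bar w_i+\bar m_i-\hat m_i)-a_i(w_i^2+\sigma^2),$$
and its fluctuation is $O(\omega(W+\sigma))$. Azuma's inequality bounds $M_i$. The three terms of $E_i$ come from dropping $\bar m_i-\hat m_i$, replacing $V_i$ by $S_i$, and dropping $\lambda y_i^2$ from the denominator.

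Finally, take a union bound over intervals and over dyadic values of $W$ and $S$. ∎

The event $\mathcal G$ consists of these bounds and two further Azuma bounds stated in D.1. For parts (ii) and (iii) of the theorem we take $k=\beta+2$.

### A.2 The Block Approximation

Let $\beta_0<\beta<\beta_1$. Suppose that $W_*\le W\le C$, $\sigma^2a_i\le CW^2$, and $S_i\asymp S$ for all $i$. A *block* is an interval of memory length $O(S/W)$ on which $|w|\le CW$.

On a block, Lemma A.1 gives
$$\frac{|M_i|}W\le C\sqrt{\frac{\ell\chi(W+\sigma)^2}{W^3}}=O\big((W_*/W)^{3/2}\big)+o(1).$$
It also gives $|E_i|/W\le\sigma^c$, because $\lambda/\sigma^2$ and $\chi\sigma^2/W_*^2$ are polynomially small.

If in addition $S=o(W)$, then $m$ and $\hat m$ change by $o(W)$ on the block. Gronwall's inequality and the Lipschitz continuity of reflection on an interval then show that $w$ follows the projected equation
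$$\frac{dw_i}{d\tau}=\frac{g_3}{S_i}\big(w_i\bar w_i-a_i(w_i^2+\sigma^2)\big),\tag{4}$$
with $m$ and $\hat m$ frozen. The error relative to $W$ is $O((W_*/W)^{3/2})+o(1)$.

### A.3 Proof of Theorem 3.1 (i)

Put $W=\sigma^{1+\gamma/4}$. Then $W=o(\sigma^2)$ and $\chi\ell=o(W^2)$.

While all $a_i\le W$, the vector $m-p^N\mathbf 1$ solves a stable system, since $g_1+|g_2|<0$. Its forcing is $O(W)$ per unit time. Hence $|m-p^N\mathbf 1|$ and $|w|$ are $O(W)$, and $S_i=\sigma^2(1+o(1))$.

On an interval of length $\Delta$ on which $a_i\ge W/2$, equation (3) shows that $a_i$ increases by at most
$$-cW\Delta+C\sqrt{\chi\ell\Delta}\le C\chi\ell/W=o(W).$$
Single steps are also $o(W)$. So no $a_i$ ever reaches $W$. ∎

## Appendix B. The Rise: Proof of Lemma 5.1

**Step 1: growth.** Let $W=\max_iw_i$ and fix a small $\delta_0$. While $W\le\delta_0$,
$$a_i(w_i^2+\sigma^2)\le C(KL^{-2}+\delta_0)W^2 .$$
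As long as $S_i/\sigma^2=1+O(\delta_0)$, equation (4) is therefore, after rescaling, a small perturbation of
$$\dot v_i=v_i\bar v_i .\tag{5}$$

For positive solutions of (5), every coordinate grows, and $\frac{d}{ds}\log(v_i/v_j)=-(v_i-v_j)/n$. So each block of a suitable fixed length multiplies $W$ by at least a fixed factor greater than one. It also ends with $\max w\le2\min w$.

A block adds $O(\sigma^2W)$ to $S_i$. These amounts sum to $O(\delta_0\sigma^2)$, which justifies the proviso on $S_i$. Thus $W$ reaches $\delta_0$ after $O(\ell)$ blocks, in memory time $o(1)$. Meanwhile $m$ moves by $o(W_*)$.

**Step 2: reaching the cap.** Measure time and $S_i$ in units of $\sigma^2$. By (3), the limit system is
$$\dot a_i=\frac{w_i(\bar w_i-a_iw_i)}{S_i},\qquad \dot S_i=w_i^2,\qquad w_i=g(p^N,p^N,a_i),$$
with projection. The firm with the smallest slope has $\bar w_i\ge w_i\ge c$. So the smallest slope increases at rate at least $c/(1+s)$ until it equals $a_{\max}$. After memory time $O(\sigma^2)$, every $a_i$ is $a_{\max}-o(1)$.

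**Step 3: the plateau.** Fix $\delta'>0$. Suppose that
$$U_i/U_j=1+o(1),\qquad U_i\ge\sigma(u_1+\delta'),\qquad S_i\le CU_i .$$
When $w$ is close to $U$, the drift in (3) is at least $cU_i^2/S_i$. The other terms are $o(U_i)$ per block. So the slopes stay within $o(U_i)$ of the cap, and $w_i=(1+o(1))U_i$.

We check that these conditions persist until $U$ falls to $\sigma(u_1+\delta')$. On bounded time intervals, $m$ follows the symmetric solution of $\dot x=g(x,x,a_{\max})$, which increases to $P(a_{\max})$. Near that point, $\dot U_i=g_1w_i+g_2\bar w_i$, up to noise that is $o(\sigma)$ per unit time. The diagonal eigenvalue $g_1+g_2$ exceeds the transverse eigenvalue $g_1-g_2/n$. Hence $U_i/U_j=1+o(1)$ persists, and $U$ decays exponentially at a rate in $(c,1-c)$.

Now $S_i-\sigma^2$ is an average of past $w_i^2$, discounted at rate one. It follows that $S_i\le CU_i$ throughout. When $U_i\asymp\sigma$, it also follows that $S_i=o(\sigma)$ and $S_i/S_j=1+o(1)$. As $\delta'$ is arbitrary, all this holds until $U_i=\sigma(u_1+o(1))$, which takes memory time $O(\ell)$.

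**Step 4: release.** Now $v=w/\sigma$ follows
$$\dot v_i=v_i\bar v_i-a_{\max}(1+v_i^2),\qquad v_i\le U_i/\sigma,\tag{6}$$
on a time scale $S/\sigma=o(1)$. Fix a small $\delta_1$, and let $\tau_1$ be the first time that $\min v\le u_1-\delta_1$.

Before $\tau_1$, the ceilings fall at rate at least $c\sigma$. Once they are below $\sigma(u_1-\delta')$, the largest $v_i$ has drift at most $-c\delta'$. So $\tau_1$ occurs after a wait of $o(1)$, while $U_i=\sigma(u_1+o(1))$. At that time $v$ is within $o(1)$ of the compact set
$$\mathcal K=\{v\le u_1\mathbf 1:\ \min v=u_1-\delta_1\}.$$

Near $u_1\mathbf 1$, the unconstrained flow (6) preserves $\{v\le u_1\mathbf 1\}$. There $D=u_1-\langle v\rangle$ satisfies $|v-u_1\mathbf 1|\le ND$. So $D$ grows at rate $2(1-a_{\max})u_1+O(D)$. The differences $v_i-v_j$ grow at the smaller rate $(\nu-2a_{\max})u_1+O(D)$.

If $\delta_1$ is small, orbits from $\mathcal K$ are therefore as close to the diagonal as we wish when $D$ reaches a fixed small level. They then follow the diagonal orbit to $-u_1\mathbf 1$. This equilibrium has eigenvalues $-2(1-a_{\max})u_1$ and $-(\nu-2a_{\max})u_1$, so it is stable. The market is at the top. ∎

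## Appendix C. The Descent: Proof of Lemma 5.2

Let $d=m-\langle m\rangle\mathbf 1$, and consider the cone $|d|\le\delta\rho$. Write $u=u(\rho)$.

**The equilibrium speed.** In the cone, $\varphi_i/\rho=1+O(\delta)$. Consider the equations $v_i\bar v_i=\varphi_i(1+v_i^2)$. At $d=0$ they have the solution $-u\mathbf 1$, with Jacobian eigenvalues $-2(1-\rho)u$ and $-(\nu-2\rho)u$. Rescale $v$ by $\sqrt\rho$ and apply the implicit function theorem. This gives a solution $F(m)=-u(1+O(\delta))$ that is stable, uniformly in $\rho\in(0,a_{\max}]$ after rescaling.

Its transverse component is $-\Lambda d+O(\delta^2u)$, where
$$\Lambda=\frac{u\,(\varphi_x-\varphi_y/n)}{\rho(\nu-2\rho)}\ \ge\ \frac{u}{\nu\rho P'(\rho)} .$$
The inequality uses $\varphi_y<0$ and $\varphi_x+\varphi_y=1/P'$.

**The slow motion.** Suppose that, on every slow interval of length at most $c\sqrt\rho$,
$$\int|w/\sigma-F(m)|\,dr\le\delta^2\int u\,dr+o(\rho).\tag{7}$$
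For $\rho\ge a_*/2$, the noise in $m$ on such an interval is $o(\rho)$. Then $d\rho/dr=-(1+O(\delta))u/P'$ in integrated form.

In the clock $\int(u/\rho)\,dr$, the vector $d/\rho$ contracts at rate at least $(1/\nu-1)/P'>0$. Its forcing is $O(\delta^2)+o(1)$ per unit of clock time. It starts at $o(1)$, so it stays $O(\delta^2)+o(1)$. Thus (7) keeps $m$ inside the cone and gives the stated equation for $\rho$.

**Tracking.** It remains to verify (7) while $\rho\ge Ka_*$. Use blocks with $W=\sigma\sqrt\rho$. As long as $w/\sigma$ is near $F(m)$, the following hold.

- We have $a_i=\varphi_i(1+o(1))$, because $W=o(\rho)$.
- We have $S_i=o(W)$, and the rates $g_3/S_i$ agree up to a factor $1+O(\delta)$.
- Each $U_i$ increases, up to noise $o(\sigma)$, so the projection is slack.
- Over a block, $F(m)$ moves by $o(u)$.

By uniform stability, a block of suitable length halves the distance from $w/\sigma$ to $F(m)$, up to the error in (4). Within the block, the distance grows by at most a constant factor. The error is $(O(K^{-3/4})+o(1))u$. For large $K$, it follows that $|w/\sigma-F(m)|\le\delta^2u$ at all times. ∎

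## Appendix D. The Escape: Proof of Lemma 5.3

The difficulty is that an attempted escape can abort after reaching a large amplitude, if one firm is still moving down. We show that harmful aborts are much less likely than a launch.

### D.1 Rescaling

Put $v=w/W_*$ and $\alpha_i=\varphi_i/a_*$, and define *fast time* $s=\kappa W_*\tau/\sigma^2$. One period has fast length $h=\kappa\lambda W_*/\sigma^2$. Let
$$Z(s)=\sqrt{h\varepsilon}\sum_{t\le s/h}X_t.$$

Suppose that $|m-p^N\mathbf 1|=O(a_*)$ and $|v|\le R$. Then $S_i=\sigma^2(1+O(a_*R^2))$. This holds at the end of a descent because $w_i^2=O(\sigma^2\rho)$, and $\log\rho$ changes by $o(1)$ per unit of memory time.

Expanding (1), the change in $\kappa a_i/W_*$ before projection is
$$h\big(v_i\bar v_i-\alpha_i+O(\sigma^cR^2)\big)+\sqrt{h\varepsilon}\,(X_i+X_i'),\tag{8}$$
where $X_i'$ is a martingale difference of size $O(\sigma^cR)$. We include Azuma's bounds for the sums of $X$ and $X'$ in $\mathcal G$.

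The numbers $h$, $a_*$, $1/\Theta$ and $\omega\sqrt{\lambda\ell}/W_*$ are polynomially small. So we can fix $R=\sigma^{-\theta_0}$, with $\theta_0>0$ depending only on $\beta$ and $\varsigma$, such that $R^8\le\Theta$, $h^{1/4}\le R^{-10}$, and the following holds. On every interval of fast length at most $R$, the vector $\alpha$ changes by $O(R^{-10})$, and
$$v_i(s')-v_i(s)=\int_s^{s'}(v_i\bar v_i-\alpha_i)+Z_i(s')-Z_i(s)+O(R^{-10}),\tag{9}$$
$$|Z(s')-Z(s)|\le C\sqrt{s'-s}.$$
The last bound uses $\varepsilon\ell=O(1)$. In the start from Nash, (9) also has a nonnegative projection term, acting when $a_i=0$. After a descent the projection is slack.

We use the moderate deviation principle of Mogul'skii (1976). Let the $X_t$ be i.i.d., bounded and centered, with nonsingular covariance $\Sigma$, and let $\varepsilon\to0$ and $h/\varepsilon\to0$. Then on bounded intervals $Z$ satisfies the large deviation principle in the uniform norm, with speed $1/\varepsilon$ and cost $\frac12\int\dot z^\top\Sigma^{-1}\dot z$.

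Except in the start from Nash, $\alpha_i=(1+O(\delta))\alpha_0$ with $\alpha_0\in[1/2,K]$. Write
$$\mu=\langle v\rangle,\qquad H=\max_iv_i,\qquad Q=-\min_iv_i .$$

### D.2 The Noise-Free System

Consider $\dot v_i=v_i\bar v_i-\alpha_i$. Averaging over $i$ gives
$$\dot\mu=\mu^2-\tfrac1n\big\langle(v-\mu\mathbf 1)^2\big\rangle-\langle\alpha\rangle\ \le\ \mu^2-\langle\alpha\rangle .\tag{10}$$
As in Appendix C, there is a stable equilibrium $G=-\sqrt{\alpha_0}(1+O(\delta))$, and $F(m)=\sqrt{a_*}(G+o(1))$. The point $-G$ is also an equilibrium.

**Lemma D.1.** *Every bounded forward orbit, other than the constant orbit $-G$, converges to $G$.*

*Proof.* Let
$$\Psi=\frac1n\sum_{i<j}v_iv_j-\sum_i\alpha_i\log|v_i|,\qquad\text{so that}\qquad\dot\Psi=\sum_i\dot v_i^2/v_i .$$
On the positive orthant and on the negative orthant, $\Psi$ is strictly convex in the variables $\log|v_i|$, because $N\ge3$. So it is proper on each, and its unique critical points there are the minima $-G$ and $G$.

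The negative orthant is invariant and $\Psi$ decreases on it. Orbits there converge to $G$.

Along a bounded orbit, a sufficiently small positive coordinate must cross zero. So a bounded orbit that stays positive stays in a compact subset of the orthant. It converges to the minimum of $\Psi$ while $\Psi$ increases, and hence is constant.

Otherwise some $v_j$ becomes and stays negative. For any positive $v_i$,
$$\frac d{ds}\log\frac{v_i}{|v_j|}=-\frac{v_i+|v_j|}n-\frac{\alpha_i}{v_i}-\frac{\alpha_j}{|v_j|}\le-c .$$
So $v_i$ becomes small and crosses zero. The orbit therefore enters the negative orthant. ∎

### D.3 Large States

**Lemma D.2.** *There is $k=k(N)$ such that the following hold on $\mathcal G$, for large $L$ and $R_1=R^{1/(k^2+4)}$.*

*(a) Suppose $Q\ge2L$ and $|v|\le Y$, where $Y^k\le R$. Then $v$ reaches $\{|v|\le L,\ \mu\le-1\}$ within time $Y^k$, with $|v|\le Y^k$ meanwhile.*

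*(b) There is a constant $L'$ such that, if $H\ge L'$ and $Q<2L$, then within time $CR_1$ either $Q$ reaches $2L$ or $H$ reaches $R_1$.*

*(c) Suppose $H$ has just reached $R_1$ and $Q<2L$. Outside an event of conditional probability $\sigma^{c_1}$, within unit time either $Q$ reaches $2L$ or the market is launched, with $|v|\le R_1^k$ meanwhile. Here $c_1>0$ does not depend on $\delta$, $K$ or $L$. Part (c) also holds in the start from Nash.*

*Proof.* When $|v|$ is large, (9) and Gronwall's inequality show that over a time $c/|v|$ the process stays within $O(|v|^{-1/2})$ of a solution of (5). The flow (5) preserves signs and order. So the growth rates computed for it below hold for the process, block by block and with the loss of a factor two, for coordinates much larger than this error.

We also use the following identity. For $D=\sum_{j>1}v_j-v_1$, the drift in (9) is
$$\frac2n\sum_{1<i<j}v_iv_j-\Big(\sum_{j>1}\alpha_j-\alpha_1\Big).\tag{11}$$
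The term in parentheses lies in $[c,C]$, since $N\ge3$.

*(a)* While $H\ge2nQ$, the flow (5) has
$$(\log Q)'\ge\frac H{2n},\qquad(\log H)'\le H,\qquad\Big(\log\frac HQ\Big)'\le-\frac Hn .$$
So this phase ends after $\int H=O(\log Y)$, at an amplitude bounded by a power of $Y$.

Next consider (5) with $Q(0)=1$ and $H(0)\le2n$. The function $\log Q+n\log(1+H^+/Q)$ is nonincreasing, so the orbit is bounded in terms of $N$. Also $Q\ge1/(1+s)$. While $H>0$, we have $(\log(H/Q))'\le-Q/n$, so $H^+/Q\to0$ uniformly. Once $H\le Q/(2n)$, any other negative coordinate $-Q_2$ satisfies $\dot Q_2\le-Q_2^2/(2n)$.

Fix a small $\delta_2$. For the process, these facts imply that after a time $s_1/Q$, with $s_1$ fixed, we have $H\le\delta_2Q$ and one of two alternatives. Either $Q$ has halved, or all coordinates but one are at most $\delta_2Q$ in size. Repeat until the second alternative holds or $Q\le L$. If $Q\le L$, then $Q\ge L/(2+2s_1)$ and $H\le\delta_2Q$, so the target set has been reached.

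In the second alternative, let $v_1=-Q$, with initial value $-Q_0$. For $j>1$ we have $\bar v_j\le-Q/(2n)$. So $|v_j|$ decays at rate of order $Q$ to $O(Q^{-1/2})$ and stays there. This transient contributes $O(\delta_2^2Q_0)$ to the integral of (11). Afterwards $D=Q+O(Q^{-1/2})$ has drift in $[-C,-c]$ and noise at most $C\sqrt s$. Hence $Q\le2Q_0$ throughout, and $Q$ falls to $L$ in time $O(Q_0)$. The state is then in the target set.

*(b)* Let $v_1=H$. While all other coordinates are at most $\delta_2$ in size, (11) is at most $-c$. So $v_1$ stays above $L'/2$ and reaches $R_1$ within time $CR_1$.

Suppose instead that some $|v_j|$ reaches $\delta_2$. For large $L'$, this exceeds the block error. So $v_j$ keeps its sign and grows at a rate of order $v_1$, while $\log v_1$ falls at rate at most $3L$. After a short time, either $Q$ reaches $2L$ or two coordinates exceed $8nL$. In the latter case, as long as $Q<2L$, the second largest coordinate grows at rate at least $H/(4n)$. It therefore reaches $R_1$ in bounded time.

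*(c)* Stop if $Q$ reaches $2L$. Let $\Gamma$ be the running maximum of $H$, and use the clock $\vartheta=\int\Gamma\,ds$. We will need only $O(\log R_1)$ units of this clock, which is fast time $o(1)$. In that time, a coordinate above $R_1/8$ cannot lose half its value. Thus $H\ge\Gamma/2$ and $\Gamma\le2R_1e^{\vartheta}$. For every $j$ with $v_j\le R_1/4$, we have $\bar v_j/\Gamma\in[1/(4n),1]$.

Fix such a $j$, and follow it until $v_j$ exceeds $R_1/4$. Let $z=\kappa a_j/W_*+\text{const}$, with the constant chosen so that $z=v_j+O(R^{-10})$. In the start from Nash take the constant to be $h^{1/4}$. This exceeds the step size, so the projection can only increase $|z|$.

Put $x=z\sqrt{\Gamma/\varepsilon}$. By (8), with $\Gamma$ frozen over a step, $x$ has drift $(\bar v_j/\Gamma)x+o(1)$ per unit of clock time. Its variance per unit of clock time is $\Sigma_{jj}+o(1)$, where $1/n\le\Sigma_{jj}\le1$. Its steps are polynomially small.

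Let $f(x)=(16n+x^2)^{-1}$. By Taylor expansion, the drift of $f(x)$ is at most
$$-f(x)^2\Big[\frac{x^2}{4n}+\frac1n-o(1)(1+|x|)\Big]\le-cf(x),$$
with $c$ depending only on $N$. Increases in $\Gamma$ and the projection only lower $f$. So $e^{c\vartheta}f(x)$ is a supermartingale, once we also stop at the first violation of the bounds defining $\mathcal G$. At $\vartheta=\log R_1$, the probability that $j$ is still being followed and $|x|\le\ell$ is at most $C\ell^2R_1^{-c}$. A union bound over $j$ gives $\sigma^{c_1}$.

Outside that event, every coordinate either exceeds $R_1/8$ or has size at least $\frac12\ell\sqrt{\varepsilon/\Gamma}$. Since $\varepsilon\ell^2\to\infty$, this dominates the block error. So each small coordinate keeps its sign and grows at clock rate at least $1/(8n)$. After $O(\log R_1)$ more units, either $Q$ has reached $2L$ or all coordinates exceed $R_1/8$.

In the second case, $\log(H/\min v)$ falls at a clock rate bounded away from zero until the ratio is at most two. This takes another $O(\log R_1)$ units, and the market is launched. ∎

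### D.4 Escape from the Initial Nash State

On $[0,R]$, as long as $|v|\le R$, we have $\alpha=O(R^{-10})$ and $v\ge-O(R^{-10})$. By (9), $v_1(s')\ge Z_1(s')-Z_1(s)-o(1)$ for $s<s'$.

Split $[0,R_1^3]$ into intervals of length $R_1^{5/2}$. By the central limit theorem, $Z_1$ rises by $2R_1$ on each with probability at least $1/3$, independently. So $H$ reaches $R_1$, except with probability smaller than any power of $\sigma$. Since $Q=o(1)$, Lemma D.2(c) gives a launch.

### D.5 Escape at the End of a Descent

Choose $\eta\in(0,1/100)$ so that $\Theta^{14\eta}\le\sigma^{-c_1/2}$. This choice does not depend on $\delta$, which we take small relative to $\eta$. Put $\mu_1=1-4\eta$.

Run the process from $\rho=Ka_*$ for a fast time $C_K\Theta$, with $C_K$ large. Stop at a launch. Also stop if $|v|>R$, if $m$ leaves the cone, or if $\rho\notin[(1-2\eta)a_*,2Ka_*]$. (Section D.2 and Lemma D.2 apply equally with $2K$ in place of $K$.) Until then $\langle\alpha\rangle\ge1-3\eta\ge\mu_1^2+3\eta$. We show that the launch comes first.

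**Step 1: upcrossings are few.** An *upcrossing* is a passage of $\mu$ from $-\mu_1$ to $\mu_1$ inside that interval. By (9) and (10), its duration is bounded above and below by positive constants.

On a bounded time interval, compare $\mu$ with the solution of
$$d\hat\mu=(\hat\mu^2-\mu_1^2)\,ds+d\langle Z\rangle,$$
reflected at $-\mu_1$, with the drift truncated outside $[-1,1]$. This solution is a continuous function of $Z$, and it dominates $\mu-o(1)$ during an upcrossing. The cost of driving it to $\mu_1$ is at least
$$\frac1{2\operatorname{Var}\langle X\rangle}\int(\dot{\hat\mu}+\mu_1^2-\hat\mu^2)^2\,ds\ \ge\ \frac2{\operatorname{Var}\langle X\rangle}\int_{-\mu_1}^{\mu_1}(\mu_1^2-x^2)\,dx\ =\ I\mu_1^3 .$$
Since $\mu_1^3\ge1-12\eta$, a given bounded interval contains an upcrossing with probability at most $\Theta^{-1+13\eta}$. By Markov's inequality, there are at most $\Theta^{14\eta}$ upcrossings, except with probability $O(\Theta^{-\eta})$.

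**Step 2: they do no harm.** An *irregular period* starts when an upcrossing ends. It lasts until a launch, or until $v$ enters
$$\mathcal E=\{|v|\le L,\ \mu\le-\mu_1\}.$$
All other times are *regular*. By (10), $G$ is interior to $\mathcal E$, and the process starts in $\mathcal E$.

At regular times $\mu<1$, so $H\le nQ+N$. By Lemma D.2(a), $|v|$ is then bounded by a constant $L''$.

Consider an irregular period and the bounded set $\{H<L',\ Q<2L\}$. By Lemma D.1, every noise-free orbit other than $-G$ either is unbounded or enters the interior of $\mathcal E$. Near $-G$, an arbitrarily cheap control moves the state onto such an orbit. Compactness and the moderate deviation lower bound give a bounded time within which, with probability at least $1/R_1$, the process leaves the set or enters $\mathcal E$. So one of these happens within time $R_1^2$, except with probability $e^{-cR_1}$.

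Once the process is outside the set, parts (b), (c) and (a) of Lemma D.2 end the irregular period. Part (c) is used at most once. So, except with probability $O(\sigma^{c_1/2})$, every irregular period has length and amplitude less than $R$. Irregular periods then contribute at most $\Theta^{14\eta}R^2=o(\Theta)$ to $\int(1+|v|)\,ds$.

**Step 3: the descent continues.** Noise-free orbits from $\{|v|\le L'',\ \mu\le\mu_1\}$ keep $\mu\le\mu_1$, by (10). They are bounded, by Lemma D.2(a) with $Z=0$. By Lemma D.1 and compactness, they converge to $G$ uniformly.

Call a unit interval *quiet* if the oscillation of $Z$ on it is below a sufficiently small constant. Since $\varepsilon\to0$, Hoeffding's inequality shows that all but $o(\Theta)$ of the unit intervals are quiet, except with probability smaller than any power of $\sigma$. After a fixed number of consecutive quiet intervals in a regular period, $|v-G|\le\delta^2/2$.

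Together with Step 2, this gives
$$\int\big(|v-G|-\delta^2/2\big)^+ds=o(\Theta),$$
which implies (7). So $m$ stays in the cone, and $\rho/a_*$ declines at a rate of order $1/\Theta$. Unless there is a launch, $\rho/a_*$ crosses $[1-2\eta,1-\eta]$. It spends fast time at least $c\Theta$ there, and for most of that time $|v-G|\le\delta$.

**Step 4: a launch occurs.** Start at such a time, with $\alpha_0=\rho/a_*\le1-\eta$. Consider the diagonal path $\dot\mu=\alpha_0-\mu^2$ from $-\sqrt{\alpha_0}$ to $\sqrt{\alpha_0}$. It requires the control $2(\alpha_0-\mu^2)\mathbf 1$. Since $\Sigma$ is exchangeable, its cost is
$$I\alpha_0^{3/2}\le I(1-\eta)^{3/2}.$$

At an arbitrarily small extra cost, we can make the crossing take bounded time and end beyond $\sqrt{\alpha_0}$. From there the diagonal orbit blows up at no cost, in a time independent of $L$, and passes through $2L\mathbf 1$. Cancelling the $O(\delta)$ asymmetries in $\alpha$ and in the initial state adds a cost that vanishes with $\delta$. For small $\delta$, the total is below $I(1-\eta)$.

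By compactness and the moderate deviation lower bound, each such trial produces a launch with conditional probability at least $\Theta^{-1+\eta/2}$. Unless a launch intervenes, there are at least $c\Theta$ disjoint trials. They all fail with probability at most $\exp(-c\Theta^{\eta/2})$.

The total failure probability is $O(\Theta^{-\eta}+\sigma^{c_1/2})$, which is at most $\sigma^{2\theta}$ for some $\theta>0$ independent of $\delta$. The fast time $C_K\Theta$ is slow time $O(\sqrt{a_*})=o(1)$. Throughout, $m=p^N\mathbf 1+O(a_*)$ and $|w|\le RW_*=o(\sigma)$. This proves Lemma 5.3. ∎
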